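\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\HH}{\mathcal{H}}
\DeclareMathOperator{\Mult}{Mult}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{AN INTERPOLATION FORMULA FOR PAIRS OF SPACES}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Tsikalas' characterization of
interpolating sequences for a pair of kernels $(s,\ell)$ in which $s$ is a
complete Pick factor of $\ell$. An explicit formula of Jones type takes the
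place of the column-row property and of the solution of the Kadison--Singer
problem.
\end{abstract}

\maketitle

\section{INTRODUCTION}

\subsection{The case of one kernel}
Let $k$ be a positive semi-definite kernel on a set $X$, with reproducing
kernel Hilbert space $\HH_k$ and multiplier algebra $\Mult(\HH_k)$. We write
$k_z=k(\cdot,z)$ and $\hat k_z=k_z/\|k_z\|$. Throughout, $\{\lambda_i\}$ is a
finite or infinite sequence of distinct points of $X$. It is
\textit{interpolating for $\Mult(\HH_k)$} if every bounded sequence of values
is attained on it by a multiplier. Two conditions are necessary for this. The
first is \textit{weak separation by $k$}:
\begin{equation}\tag{WS}
\inf_{i\ne j}d_k(\lambda_i,\lambda_j)>0,\qquad\text{where }\
d_k(z,w)=\sqrt{1-|\langle\hat k_z,\hat k_w\rangle|^2}.
\end{equation}
The second is the \textit{Carleson measure condition for $\HH_k$}: for some
$C\ge1$,
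\begin{equation}\tag{CM}
\sum_i|\langle f,\hat k_{\lambda_i}\rangle|^2\le C\|f\|^2,
\qquad f\in\HH_k.
\end{equation}

Together they are sufficient in the Hardy space, by Carleson \cite{Carleson}
and Shapiro--Shields \cite{SS}, and in the Dirichlet space, by Bishop
\cite{Bishop} and Marshall--Sundberg \cite{MS}. The kernels of both spaces are
\textit{normalized complete Pick kernels}, that is (see \cite{AM00}), they have
the form
\begin{equation}\label{eq:CP}
s(z,w)=\frac1{1-\langle b(z),b(w)\rangle},
\end{equation}
where $b$ maps $X$ into the open unit ball of a Hilbert space and $b(w_0)=0$
for some $w_0\in X$. After a partial result of B{\o}e \cite{Boe}, sufficiency
for all such kernels was proved by Aleman, Hartz, McCarthy and Richter
\cite{AHMR}, who used the Marcus--Spielman--Srivastava theorem \cite{MSS}. A
second proof came from Hartz's theorem \cite{Hartz} that complete Pick spaces
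have the \textit{column-row property}: a sequence of multipliers that is
contractive as a column is contractive as a row. A refinement due to
Chalmoukis, Dayan and Hartz \cite{CDH} again rests on \cite{MSS}.

\subsection{The case of two kernels}
From now on, $s$ is as in \eqref{eq:CP} and $\ell=gs$, where $g$ is a positive
semi-definite kernel. As in \cite{AHMR,Tsikalas}, we assume that $\ell_z\neq0$
for all $z\in X$. Put
$$\nu(z)=\|\ell_z\|/\|s_z\|.$$
The sequence $\{\lambda_i\}$ is \textit{interpolating for
$\Mult(\HH_s,\HH_\ell)$} if for each $\alpha\in\ell^\infty$ some multiplier
$\phi$ from $\HH_s$ to $\HH_\ell$ satisfies
$\phi(\lambda_i)=\alpha_i\nu(\lambda_i)$ for all $i$.

It was asked in \cite{AHMR} whether (CM) for $\HH_s$ and (WS) for $\ell$
characterize these sequences. Tsikalas \cite{Tsikalas} showed that they do not,
and found the correct separation condition.

\begin{definition}
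For $n\ge1$, let
$$\epsilon_n=\inf\,\dist\big(\hat\ell_{\lambda_j},\
\spn\{\ell_{\lambda_i}:i\in A\}\big),$$
the infimum being over all indices $j$ and all sets $A$ of at most $n-1$
indices different from $j$. The sequence is \textit{$n$-weakly separated by
$\ell$} if $\epsilon_n>0$.
\end{definition}

In \cite{Tsikalas} the set $A$ has exactly $n-1$ elements. This gives the same
infimum whenever the sequence has at least $n$ terms, so the choice does not
affect the following statement.

\begin{theorem}[Tsikalas {\cite[Theorem 1.4]{Tsikalas}}]\label{thm:main}
Let $s$ be a normalized complete Pick kernel and let $\ell=gs$ with $g$
positive semi-definite. The following are equivalent for a sequence
$\{\lambda_i\}\subset X$:
\begin{itemize}
\item[(i)] it is interpolating for $\Mult(\HH_s,\HH_\ell)$;
\item[(ii)] it satisfies \textup{(CM)} for $\HH_s$, and it is $n$-weakly
separated by $\ell$ for all $n\ge2$.
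\end{itemize}
\end{theorem}

The original proof uses the Pick property of the pair $(s,\ell)$, which comes
from Leech's theorem, and splits the sequence into finitely many weakly
separated ones. It then obtains a column of multipliers from
\cite[Theorem 9.46]{AM} and transposes a column by Hartz's theorem for pairs
\cite[Theorem 3.18]{Hartz}. This last step carries the main difficulty. As far
as we know, every earlier proof of Theorem \ref{thm:main}, even for $\ell=s$,
depends on either \cite{MSS} or \cite{Hartz}.

\subsection{Main results}
We prove Theorem \ref{thm:main} without any of these tools. The only facts
about kernels that we quote are the Schur product theorem and the positivity
criterion for multipliers. Sufficiency is obtained in the following
quantitative form.

\begin{theorem}\label{thm:quant}
Suppose that $\{\lambda_i\}$ satisfies \textup{(CM)} for $\HH_s$ with constant
$C$, and that $\epsilon_n>0$ for an integer $n$ with $n+1>C$. Put
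\begin{equation}\label{eq:M}
M=\frac1{\epsilon_n}\Big(1-\frac{C}{n+1}\Big)^{-(n+1)/2}.
\end{equation}
Then there is a linear map $T:\ell^\infty\to\Mult(\HH_s,\HH_\ell)$ of norm at
most $16CM$ such that $(T\alpha)(\lambda_i)=\alpha_i\nu(\lambda_i)$ for all
$\alpha$ and $i$.
\end{theorem}

The existence of a linear interpolation operator, and the fact that a single
$n$ depending on the sequence is enough, are already in \cite{Tsikalas}. The
threshold $n+1>C$ cannot be improved (Example \ref{ex:sharp}).

For finitely many points, suitably ordered, the interpolant is
\begin{equation}\label{eq:formula}
\sum_j\alpha_j\,\phi_j\,
\bigg(v_j\prod_{i<j}\frac{2C-v_i}{2C-v_i(\lambda_j)}\bigg)^{2},
\qquad v_i=\frac{s_{\lambda_i}}{s(\lambda_i,\lambda_i)},
\end{equation}
where $\phi_j$ is a Blaschke-type product vanishing at all the points except
$\lambda_j$. Two observations make this work. First, (CM) lets us order the
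points so that the sums $\sum_{i\le j}\re v_i(\lambda_j)$ are at most $C$.
Second, each $1-v_i$ is a contractive multiplier, and this makes the
expressions in parentheses obey a telescoping estimate. An operator and its
adjoint have the same norm, so that estimate bounds them as a column and as a
row at once. Nothing has to be transposed.

Several ideas here are borrowed. Damping each term by means of the preceding
points, so that the sum telescopes, is the idea of Jones' formula for
$H^\infty$ \cite{Jones}; see also Vinogradov \cite{Vinogradov} and, in the
ball, Berndtsson \cite{Berndtsson}. There the points are ordered by modulus.
We use instead a weighted form of the smallest-last ordering from graph
colouring \cite{Wilf,MB}. The role of $\re s$ in the study of Carleson measures
is known from \cite{ARS}. Estimating the interpolant as a product of a row, a
diagonal and a column follows \cite{AHMR,Hartz,Tsikalas}. Lemmas
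\ref{lem:zero} and \ref{lem:sep} are versions of known arguments, credited
below. The new step is the combination in Lemma \ref{lem:order} and
Proposition \ref{prop:psi}.

\section{PRELIMINARIES}

\subsection{Multipliers and Carleson measures}
We write $k\succeq0$ when $k$ is positive semi-definite. By the Schur product
theorem, this property is preserved by pointwise products.

Let $k,k'\succeq0$, and let $\{\phi_\iota\}$ be functions on $X$ with
$\sum_\iota|\phi_\iota(z)|^2<\infty$ for each $z$. The positivity criterion
\cite[Theorems 5.21 and 6.28]{PR} says that the row
$\{f_\iota\}\mapsto\sum_\iota\phi_\iota f_\iota$ maps
$\bigoplus_\iota\HH_k$ into $\HH_{k'}$ with norm at most $K$ if and only if
\begin{equation}\label{eq:crit}
K^2k'(z,w)-k(z,w)\sum_\iota\phi_\iota(z)\overline{\phi_\iota(w)}\succeq0.
\end{equation}
For a single multiplier $\phi$, we denote the multiplication operator by
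$M_\phi$ and its norm by $\|\phi\|$. It satisfies
$M_\phi^*k'_z=\overline{\phi(z)}k_z$. In particular, $|\phi|\le\|\phi\|\,\nu$
for $\phi\in\Mult(\HH_s,\HH_\ell)$, and $|\phi|\le\|\phi\|$ for
$\phi\in\Mult(\HH_s)$. By \eqref{eq:crit}, closed balls of multipliers are
closed under pointwise limits. Multiplying \eqref{eq:crit} by $g$ shows that a
contractive multiplier of $\HH_s$ is also a contractive multiplier of
$\HH_\ell$.

By taking adjoints, (CM) for $\HH_s$ with constant $C$ is equivalent to
\begin{equation}\label{eq:CM}
\Big\|\sum_ia_i\hat s_{\lambda_i}\Big\|^2\le C\sum_i|a_i|^2
\qquad\text{for all finitely supported }\{a_i\}.
\end{equation}

\subsection{Complete Pick factors}
The next lemma supplies every multiplier that we need. Its first step is
standard in Beurling-type theorems for these spaces \cite{MT,CHS}.

\begin{lemma}\label{lem:zero}
Let $E\subset X$ and $y\in X$, and let $k$ be the reproducing kernel of the
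subspace $\{f\in\HH_\ell:f|_E=0\}$. Then $\chi=k_y/s_y$ belongs to
$\Mult(\HH_s,\HH_\ell)$, and
$$\chi|_E=0,\qquad \chi(y)=\delta^2\nu(y)^2,\qquad\|\chi\|\le\delta\,\nu(y),$$
where $\delta=\dist(\hat\ell_y,\spn\{\ell_x:x\in E\})$.
\end{lemma}

\begin{proof}
Let $b_\iota$ be the coordinates of $b$ in an orthonormal basis. Since
$\ell(z,w)(1-\langle b(z),b(w)\rangle)=g(z,w)\succeq0$, the row $\{b_\iota\}$
is contractive on $\HH_\ell$. It preserves vanishing on $E$, so it is also
contractive on the subspace $\HH_k$. By \eqref{eq:crit}, this means that
$q=k/s\succeq0$.

Now $\chi=q_y$, and the Cauchy--Schwarz inequality in $\HH_q$ gives
$$q(y,y)\,q(z,w)-\chi(z)\overline{\chi(w)}\succeq0.$$
Multiplying by $s$ and using \eqref{eq:crit}, we see that $\chi$ multiplies
$\HH_s$ into $\HH_k\subset\HH_\ell$ with norm at most $q(y,y)^{1/2}$. Finally,
$k_y$ is the orthogonal projection of $\ell_y$ onto
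$\HH_k=\{\ell_x:x\in E\}^\perp$. Hence it vanishes on $E$, and
$\chi(y)=q(y,y)=\|k_y\|^2/\|s_y\|^2=\delta^2\nu(y)^2$.
\end{proof}

For $\ell=s$ and $E=\{x\}$, the lemma gives the Blaschke-type factor
$$\theta_{x,y}(z)=1-\frac{s(z,x)s(x,y)}{s(x,x)s(z,y)}\in\Mult(\HH_s),$$
which satisfies
\begin{equation}\label{eq:theta}
\theta_{x,y}(x)=0,\qquad\theta_{x,y}(y)=d_s(x,y)^2,\qquad
\|\theta_{x,y}\|\le d_s(x,y)\le1.
\end{equation}
Write $v_i=s_{\lambda_i}/s(\lambda_i,\lambda_i)$, so that $v_i(\lambda_i)=1$.
Since $s(\cdot,w_0)=1$, we have $1-v_i=\theta_{\lambda_i,w_0}$. Therefore
\begin{equation}\label{eq:v}
\|I-M_{v_i}\|\le1\ \text{ on both $\HH_s$ and $\HH_\ell$},
\qquad\text{and}\qquad\re v_i\ge0\ \text{ on $X$}.
\end{equation}

\section{Construction of the interpolating multipliers}

\subsection{Proof of the characterization}
In the next three statements, $\lambda_1,\dots,\lambda_N$ is a finite sequence
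satisfying (CM) for $\HH_s$ with constant $C$. We begin with the only use of
separation. The argument is a variant of those in \cite[Theorem 9.43]{AM} and
\cite[Section 3]{Tsikalas}.

\begin{lemma}\label{lem:sep}
Suppose that $n+1>C$ and $\epsilon_n>0$, and let $M$ be as in \eqref{eq:M}.
For each $j$ there is $\phi_j\in\Mult(\HH_s,\HH_\ell)$ with $\|\phi_j\|\le M$,
$\phi_j(\lambda_j)=\nu(\lambda_j)$ and $\phi_j(\lambda_i)=0$ for $i\ne j$.
\end{lemma}

\begin{proof}
Put $\rho=C/(n+1)<1$ and
$p_i=|\langle\hat s_{\lambda_j},\hat s_{\lambda_i}\rangle|^2$. Testing (CM) on
$\hat s_{\lambda_j}$ gives $\sum_ip_i\le(n+1)\rho$. So at most $n$ indices have
$p_i>\rho$, and $j$ is one of them. Apply Lemma \ref{lem:zero} with
$y=\lambda_j$ and $E=\{\lambda_i:i\neq j,\ p_i>\rho\}$. Here $|E|\le n-1$, so
$\delta\ge\epsilon_n$. Define
$$\phi_j=\frac{\chi}{\delta^2\nu(\lambda_j)}
\prod_{i:\,p_i\le\rho}\frac{\theta_{\lambda_i,\lambda_j}}{1-p_i}.$$
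By Lemma \ref{lem:zero} and \eqref{eq:theta}, this function has the required
values, and its norm is at most
$\epsilon_n^{-1}\prod_{p_i\le\rho}(1-p_i)^{-1/2}$. Concavity of $\log(1-p)$
gives $1-p\ge(1-\rho)^{p/\rho}$ for $0\le p\le\rho$. Thus
$\prod_{p_i\le\rho}(1-p_i)\ge(1-\rho)^{n+1}$, and $\|\phi_j\|\le M$.
\end{proof}

Next we choose the order of the points.

\begin{lemma}\label{lem:order}
The points $\lambda_1,\dots,\lambda_N$ can be renumbered so that
$$\sum_{i\le j}\re v_i(\lambda_j)\le C,\qquad j=1,\dots,N.$$
\end{lemma}

\begin{proof}
Let $m_i=1/s(\lambda_i,\lambda_i)$, so that
$v_i=m_is_{\lambda_i}=\sqrt{m_i}\,\hat s_{\lambda_i}$. By \eqref{eq:CM},
$$\sum_{j=1}^Nm_j\sum_{i=1}^N\re v_i(\lambda_j)
=\Big\|\sum_{i=1}^Nv_i\Big\|^2\le C\sum_{j=1}^Nm_j.$$
Hence $\sum_{i=1}^N\re v_i(\lambda_j)\le C$ for at least one $j$. Put that
point last. The other $N-1$ points still satisfy \eqref{eq:CM}, and we order
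them by induction.
\end{proof}

The following proposition replaces the column-row property.

\begin{proposition}\label{prop:psi}
There are functions $\psi_1,\dots,\psi_N$, multipliers of both $\HH_s$ and
$\HH_\ell$, such that $\psi_j(\lambda_j)=1$ and
$$\sum_j\|\psi_jf\|_{\HH_s}^2\le16C\|f\|_{\HH_s}^2,\qquad
\sum_j\|M_{\psi_j}^*h\|_{\HH_\ell}^2\le16C\|h\|_{\HH_\ell}^2$$
for all $f\in\HH_s$ and $h\in\HH_\ell$.
\end{proposition}

\begin{proof}
Number the points as in Lemma \ref{lem:order}, let $t=1/(2C)\le1/2$, and put
$$u_j=\prod_{i<j}(1-tv_i),\qquad j=1,\dots,N+1,$$
so that $u_1=1$. For $j\le N$, the numbers $t\re v_i(\lambda_j)$ with $i<j$
are non-negative and have sum at most $1/2$. Consequently,
$$|u_j(\lambda_j)|\ge\prod_{i<j}\big(1-t\re v_i(\lambda_j)\big)
\ge1-t\sum_{i<j}\re v_i(\lambda_j)\ge\frac12.$$
Define $\psi_j=v_ju_j/u_j(\lambda_j)$. Then $\psi_j(\lambda_j)=1$.

If a Hilbert space operator $V$ satisfies $\|I-V\|\le1$, then
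$\|V\xi\|^2\le2\re\langle V\xi,\xi\rangle$ for every vector $\xi$. This yields
the familiar inequality for averaged operators:
\begin{equation}\label{eq:avg}
\|\xi\|^2-\|\xi-tV\xi\|^2\ge t(1-t)\|V\xi\|^2\ge\frac1{4C}\|V\xi\|^2.
\end{equation}
By \eqref{eq:v}, we may apply \eqref{eq:avg} on $\HH_s$ with $V=M_{v_j}$ and
$\xi=u_jf$, and also on $\HH_\ell$ with $V=M_{v_j}^*$ and $\xi=M_{u_j}^*h$.
Since $u_{j+1}=(1-tv_j)u_j$ and $|u_j(\lambda_j)|\ge1/2$, we obtain
\begin{align*}
\|\psi_jf\|^2&\le16C\big(\|u_jf\|^2-\|u_{j+1}f\|^2\big),\\
\|M_{\psi_j}^*h\|^2&\le16C\big(\|M_{u_j}^*h\|^2-\|M_{u_{j+1}}^*h\|^2\big).
\end{align*}
Both right-hand sides telescope when summed over $j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:quant}]
The first $N$ points of the sequence satisfy the hypotheses with the same $C$
and with separation constant at least $\epsilon_n$. Take $\phi_j$ and $\psi_j$
for these points from Lemma \ref{lem:sep} and Proposition \ref{prop:psi}, and
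set
$$T_N\alpha=\sum_{j=1}^N\alpha_j\phi_j\psi_j^2.$$
Up to renumbering, this is \eqref{eq:formula}. We have
$(T_N\alpha)(\lambda_i)=\alpha_i\nu(\lambda_i)$ for $i\le N$. For $f\in\HH_s$
and $h\in\HH_\ell$,
\begin{align*}
|\langle(T_N\alpha)f,h\rangle|
&=\Big|\sum_j\alpha_j\langle\phi_j\psi_jf,M_{\psi_j}^*h\rangle\Big|\\
&\le M\|\alpha\|_\infty\sum_j\|\psi_jf\|_{\HH_s}\|M_{\psi_j}^*h\|_{\HH_\ell}
\le16CM\|\alpha\|_\infty\|f\|\,\|h\|,
\end{align*}
by Cauchy--Schwarz. Thus $\|T_N\|\le16CM$, which settles the case of a finite
sequence.

If the sequence is infinite, fix a free ultrafilter on $\mathbb N$. For each
$z$ the numbers $(T_N\alpha)(z)$ are bounded by $16CM\|\alpha\|_\infty\nu(z)$;
let $(T\alpha)(z)$ be their limit along the ultrafilter. Then $T$ is linear,
$T\alpha$ takes the prescribed values, and
$\|T\alpha\|\le16CM\|\alpha\|_\infty$ because \eqref{eq:crit} passes to
pointwise limits.
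\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The implication (ii)$\Rightarrow$(i) is Theorem \ref{thm:quant}, applied with
any $n>C$.

The converse is a standard argument (compare \cite[Section 4]{AHMR}). Assume
(i). The map $\phi\mapsto\{\phi(\lambda_i)/\nu(\lambda_i)\}$ is then bounded
from $\Mult(\HH_s,\HH_\ell)$ onto $\ell^\infty$. By the open mapping theorem,
there is $K$ such that every $\alpha$ with $\|\alpha\|_\infty\le1$ has an
interpolant $\phi$ with $\|\phi\|\le K$. Since
$M_\phi^*\hat\ell_{\lambda_i}=\overline{\alpha_i}\,\hat s_{\lambda_i}$, we get
$$\Big\|\sum_i\overline{\alpha_i}\,a_i\hat s_{\lambda_i}\Big\|
\le K\Big\|\sum_ia_i\hat\ell_{\lambda_i}\Big\|$$
for all finitely supported $\{a_i\}$. Taking for $\alpha$ the $j$th coordinate
vector, with $a_j=1$, shows that $\epsilon_n\ge1/K$ for every $n$. Next take
$\alpha_i=\pm1$ and replace $a_i$ by $\alpha_ia_i$. Squaring and averaging over
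all choices of signs gives \eqref{eq:CM} with $C=K^2$.
\end{proof}

\begin{remark}
Let $\ell=s$, and suppose that $d_s(\lambda_i,\lambda_j)\ge\epsilon>0$ for
$i\ne j$. For a finite set $A$ of indices different from $j$, consider
$$f=\hat s_{\lambda_j}\prod_{i\in A}
\frac{\theta_{\lambda_i,\lambda_j}}{d_s(\lambda_i,\lambda_j)}.$$
By \eqref{eq:theta}, $\|f\|\le1$, $f$ is orthogonal to $s_{\lambda_i}$ for
$i\in A$, and $\langle f,\hat s_{\lambda_j}\rangle\ge\epsilon^{|A|}$. Hence
$\epsilon_n\ge\epsilon^{n-1}$. So the argument above also proves the theorem of
\cite{AHMR} that (WS) and (CM) imply interpolation for $\Mult(\HH_s)$.
\end{remark}

\subsection{Sharpness of the threshold}
Theorem \ref{thm:quant} fails if $n+1=C$ is allowed. This is shown by a
reduced form of an example from \cite[Section 3.2]{Tsikalas}.

\begin{example}\label{ex:sharp}
Let $X$ consist of $n+1$ vectors in $\mathbb C^n$, any $n$ of which are
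linearly independent. Put $s\equiv1$ and $\ell(z,w)=\langle z,w\rangle$, and
let $\{\lambda_i\}$ enumerate $X$. Then (CM) holds for $\HH_s$ with $C=n+1$,
and $\epsilon_n>0$. However, the $n+1$ functions $\ell_{\lambda_i}$ are
linearly dependent. Thus $\epsilon_{n+1}=0$, and by Theorem \ref{thm:main} the
sequence is not interpolating for $\Mult(\HH_s,\HH_\ell)$.
\end{example}

\end{document}
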